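\documentclass[prd,a4paper,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pa}[1]{\partial^{\alpha}_{#1}}

\begin{document}

\title{The Weyl curvature conjecture, horizon entropy and the second law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Penrose has proposed that the gravitational field carries an entropy related
to the Weyl tensor. Such an entropy should agree with the Hawking-Bekenstein
entropy, and it should obey the second law. In this article both demands are
examined without any assumption of symmetry. A two-form determined by the
Weyl tensor alone is shown to give the exact area law on every non-expanding
horizon on which the Weyl invariants are non-zero almost everywhere, with any
rotation, charge, distortion and cosmological constant. We then consider all
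entropy currents built covariantly from the curvature and finitely many of
its derivatives. If the entropy production is non-negative in vacuum, it must
be a constant plus a linear combination of the quadratic and cubic Weyl
invariants. Without a cosmological constant it is zero whenever the entropy
scales as an area. If the entropy density is also non-negative for all
observers, the current vanishes in vacuum.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gravitational entropy}

In relativistic thermodynamics entropy is described by a current $J^a$. An
observer with four-velocity $u^a$ measures the entropy density $s=-J^au_a$,
and the second law takes the local form
\begin{equation}
\sigma\equiv\nabla_aJ^a\ge0 .
\label{eq:second_law}
\end{equation}
We call $\sigma$ the entropy production. For an ordinary fluid $J^a$ is
determined by the local state of the fluid, and $s$ is non-negative for every
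observer.

The matter of the early universe was close to thermal equilibrium, and yet
the universe went on to form stars and black holes. R.~Penrose
\cite{penrose79} explained this by a low initial entropy of the gravitational
field, signalled by a small Weyl tensor $C_{abcd}$. It is then natural to ask
for the gravitational part of $J^a$.

Ratios of Weyl and Ricci invariants were considered by S.~W.~Goode and
J.~Wainwright \cite{goode} and by \O.~Gr\o n and S.~Hervik \cite{gronhervik}.
N.~Pelavas and K.~Lake \cite{pelavas} showed that dimensionless scalars of
this kind are constant along homothetic trajectories. As possible ways out
they listed, among others, quantities with dimension, higher derivatives of
the curvature, and objects more general than scalars.

\O.~Rudjord and \O.~Gr\o n \cite{rudjord} used black holes as a guide. They
wrote the entropy as the flux of a radial vector field,
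\begin{equation}
S=k_S\int_\Sigma P\,\vec e_{\hat r}\cdot\vec{\diff A},\qquad
P^2=\frac{C^{abcd}C_{abcd}}{R^{abcd}R_{abcd}},
\label{eq:rg}
\end{equation}
and obtained the Hawking-Bekenstein entropy of a Schwarzschild black hole.
With a cosmological constant the area law is lost, and the density becomes
negative in part of the static region. The expression has since been applied
to charged, rotating and accelerating black holes \cite{romero,perez,guha},
with the direction of the vector field chosen by hand.

The work closest to our treatment of horizons is that of D.~Gregoris and
Y.~C.~Ong \cite{gregoris}. They found a density, built from the Weyl tensor
and its first derivative, which gives the area law for static spherically
symmetric black holes with matter and a cosmological constant. For the Kerr
black hole their result depends on the polar angle, and they left rotation as
an open problem. A different proposal, by T.~Clifton, G.~F.~R.~Ellis and
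R.~Tavakol \cite{cet}, starts from the Bel-Robinson tensor and has recently
been carried over to Petrov type I \cite{sarma}. The growth of these
entropies has been tested in particular families of solutions, and no
definition is generally accepted \cite{review}. We know of no earlier
determination of what eq.~(\ref{eq:second_law}) allows in general.

In section \ref{sec:horizons} we recall the geometry of horizons in
equilibrium. In section \ref{sec:weyl} we replace (\ref{eq:rg}) by an
expression which gives the area law on such horizons without any symmetry. It
is applied to the Kerr-Newman-de~Sitter spacetime in section \ref{sec:kn},
and the de~Sitter horizon is discussed in section \ref{sec:ds}. In section
\ref{sec:second} we turn from one expression to all local expressions, and
find what the second law implies for them. Spacetime is four-dimensional, and
$c=G=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
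\section{Horizons in equilibrium}\label{sec:horizons}

A horizon of area $A$ has the Hawking-Bekenstein entropy
\cite{bekenstein,hawking}
\begin{equation}
S_{HB}=k_SA,\qquad k_S=\frac{k_B}{4l_P^2},
\label{eq:hb}
\end{equation}
where $l_P$ is the Planck length. As in \cite{rudjord,gregoris}, the value of
$k_S$ is taken as given.

By a \emph{non-expanding horizon} we mean a null hypersurface $H$ whose
generator $l^a$ has no expansion and no shear, and on which
\begin{equation}
R_{ab}l^aX^b=0\quad\text{for all $X$ tangent to $H$}.
\label{eq:ricci}
\end{equation}
The last condition follows from the null energy condition. Indeed,
Raychaudhuri's equation gives $R_{ab}l^al^b=0$, so the Ricci form restricted
to the light cone has a minimum at $l$, and (\ref{eq:ricci}) says that its
derivative vanishes there. All Killing horizons with matter obeying this
energy condition are thus included, cosmological ones as well. The
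surrounding spacetime need not be stationary.

We need two known properties of these horizons \cite{abl}. Since $\nabla_Xl$
is proportional to $l$ for tangent $X$, we have $R_{abcd}l^aX^bY^cZ^d=0$ for
tangent $X,Y,Z$. By (\ref{eq:ricci}) the Weyl tensor satisfies the same
equation. Let $\Sigma$ be a cross-section of $H$, and take a null tetrad
containing $l$, with $m$ and $\bar m$ tangent to $\Sigma$. The Newman-Penrose
components $\Psi_0=C(l,m,l,m)$ and $\Psi_1=C(l,m,\bar m,m)$ then vanish,
\begin{equation}
\Psi_0=\Psi_1=0 .
\label{eq:typeII}
\end{equation}
The two complex Weyl invariants
\begin{equation}
\begin{split}
I_2&=\Psi_0\Psi_4-4\Psi_1\Psi_3+3\Psi_2^2,\\
I_3&=\det(\Psi_{i+j})_{i,j=0,1,2}
\end{split}
\label{eq:invariants}
\end{equation}
reduce on $H$ to $3\Psi_2^2$ and $-\Psi_2^3$.

Secondly, the second fundamental form of $\Sigma$ points along the null
vector $l$ and drops out of the Gauss equation. In vacuum, by which we always
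mean $R_{ab}=\Lambda g_{ab}$, the Gaussian curvature of $\Sigma$ is therefore
\begin{equation}
K=-2\re\Psi_2+\frac{\Lambda}{3}.
\label{eq:gauss}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Horizons and Weyl entropy}\label{sec:weyl}

The expression (\ref{eq:rg}) contains a magnitude and a direction. We will
see which of the two should be taken from the Weyl tensor.

\subsection{The magnitude of the Weyl tensor}\label{sec:magnitude}

Let us first keep the radial direction and let $P$ be any function of the
undifferentiated curvature. In the Schwarzschild-de~Sitter spacetime it is
then a function of $\mu=M/r^3$ and $\Lambda$. Given $\mu>0$ and
$\Lambda\ge0$, put
\[
r_h=\left(2\mu+\Lambda/3\right)^{-1/2},\qquad M=\mu r_h^3 .
\]
The spacetime with this mass has a horizon at $r_h$ with the given curvature.
It is a black hole horizon if $\mu>\Lambda/3$ and a cosmological horizon if
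$\mu<\Lambda/3$. The area law on all these horizons forces $P=1$ for every
$\mu>0$, however small. Nothing can be gained by trying other scalars $P$,
and we turn to the direction.

\subsection{The principal plane}

The Weyl spinor defines a trace-free linear map
\begin{equation}
\phi_{AB}\mapsto\Psi_{ABCD}\,\phi^{CD}
\label{eq:map}
\end{equation}
of the three-dimensional space of symmetric spinors. For an open and dense
set of Weyl tensors, one eigenvalue has strictly larger modulus than the
other two. This eigenvalue is used in numerical relativity to select the
quasi-Kinnersley frame \cite{nerozzi}.

The eigenvalue is simple, and the map is symmetric with respect to the
non-degenerate product $\phi_{AB}\chi^{AB}$. The eigenspinor is therefore
non-null, and is proportional to $o_{(A}\iota_{B)}$ for some spin frame. With
$m$ the complex tetrad vector of that frame, we define
\begin{equation}
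\Omega=i\,m\wedge\bar m .
\label{eq:omega}
\end{equation}
This is the unit area form of a spacelike plane. Up to sign it is a smooth
function of the Weyl tensor. Where no eigenvalue dominates we put $\Omega=0$.
To a closed surface we assign the entropy
\begin{equation}
S=k_S\int_\Sigma|\Omega| ,
\label{eq:entropy}
\end{equation}
where the bars remove the sign of the pull-back of $\Omega$. The expression
resembles the Noether charge of R.~M.~Wald \cite{wald}, but the binormal of
the surface has been replaced by a field which the curvature determines
before any surface is chosen. It vanishes in every conformally flat
spacetime.

\subsection{The area law}

We now show the following. \emph{Let $\Sigma$ be any compact cross-section of
a non-expanding horizon. Then $S/k_S$ is the area of the part of $\Sigma$
where $\Psi_2\neq0$. In particular, if $\Psi_2\ne0$ almost everywhere,}
\begin{equation}
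S=S_{HB}.
\label{eq:arealaw}
\end{equation}

Let $(o,\iota)$ be the spin frame of the tetrad of section
\ref{sec:horizons}. By (\ref{eq:typeII}) the map (\ref{eq:map}) acts as
\begin{align*}
o_Ao_B&\mapsto\Psi_2\,o_Ao_B,\\
o_{(A}\iota_{B)}&\mapsto-2\Psi_2\,o_{(A}\iota_{B)}+\Psi_3\,o_Ao_B .
\end{align*}
Since it is trace-free, its eigenvalues are $\Psi_2$, $-2\Psi_2$ and
$\Psi_2$. Where $\Psi_2=0$ we have $\Omega=0$. Elsewhere $-2\Psi_2$
dominates, and its eigenspinor is $o_{(A}\iota'_{B)}$ with
\[
\iota'=\iota-\frac{\Psi_3}{3\Psi_2}\,o .
\]
This is a null rotation about $l$, so the new tetrad vector $m'$ differs from
$m$ by a multiple of $l$. The principal plane is in general not tangent to
$\Sigma$. However, the one-form $l_a$ has zero pull-back to $H$. Hence
$\Omega=\pm i\,m'\wedge\bar m'$ has the same pull-back as
$\pm i\,m\wedge\bar m$, which is the area element of $\Sigma$. This proves
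the statement.

\subsection{The entropy current}

In a region where the sign of $\Omega$ can be chosen continuously, Stokes'
theorem turns the surface integral of $\Omega$ into a volume integral. The
corresponding current is given by
\begin{equation}
J^a\epsilon_{abcd}=k_S(\diff\Omega)_{bcd}.
\label{eq:current}
\end{equation}
It depends on the Weyl tensor and its first derivative. Since
$\diff\diff\Omega=0$, it satisfies (\ref{eq:second_law}) with equality.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Kerr-Newman-de~Sitter spacetime}\label{sec:kn}

A black hole with mass parameter $M>0$, rotation parameter $a$ and charge $Q$
is described, for either sign of $\Lambda$, by \cite{griffiths}
\begin{equation}
\begin{split}
\diff s^2={}&-\frac{\Delta_r}{\varrho^2}
\Big(\diff t-\frac{a\sin^2\theta}{\Xi}\diff\phi\Big)^2
+\frac{\varrho^2}{\Delta_r}\diff r^2
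+\frac{\varrho^2}{\Delta_\theta}\diff\theta^2\\
&+\frac{\Delta_\theta\sin^2\theta}{\varrho^2}
\Big(\frac{r^2+a^2}{\Xi}\diff\phi-a\,\diff t\Big)^2 ,
\end{split}
\label{eq:kn}
\end{equation}
where $\varrho^2=r^2+a^2\cos^2\theta$, $\Xi=1+\Lambda a^2/3>0$ and
\begin{align*}
\Delta_r&=(r^2+a^2)(1-\Lambda r^2/3)-2Mr+Q^2,\\
\Delta_\theta&=1+\tfrac13\Lambda a^2\cos^2\theta .
\end{align*}
In the frame displayed in (\ref{eq:kn}) the only Weyl component is
\[
\Psi_2=-\frac{1}{(r-ia\cos\theta)^3}
\left(M-\frac{Q^2}{r+ia\cos\theta}\right).
\]
Thus $\Omega$ is the product of the last two basis forms,
\begin{equation}
\Omega=\sin\theta\,\diff\theta\wedge
\Big(\frac{r^2+a^2}{\Xi}\diff\phi-a\,\diff t\Big).
\label{eq:omega_kn}
\end{equation}
It keeps this form in the ingoing coordinates, which are regular on the
horizons and are obtained by adding $(r^2+a^2)\diff r/\Delta_r$ to $\diff t$
and $a\Xi\,\diff r/\Delta_r$ to $\diff\phi$. A surface of constant time and
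radius has
\begin{equation}
S(r)=k_S\frac{4\pi(r^2+a^2)}{\Xi},
\label{eq:s_kn}
\end{equation}
and at each root of $\Delta_r$ this is $k_S$ times the horizon area. For
$a=0$ there is one sphere, $r=Q^2/M$, on which $\Psi_2$ vanishes. There
(\ref{eq:s_kn}) is obtained by extending $\Omega$ continuously.

From (\ref{eq:omega_kn}) we get
$\diff\Omega=(2r\sin\theta/\Xi)\,\diff r\wedge\diff\theta\wedge\diff\phi$.
With $\sqrt{-g}=\varrho^2\sin\theta/\Xi$ the current becomes
\begin{equation}
J=\frac{2k_Sr}{r^2+a^2\cos^2\theta}\,\frac{\partial}{\partial t}.
\label{eq:j_kn}
\end{equation}
On the spacelike slices of constant $t$ outside the black hole, the density
is $2k_Sr/\varrho^2$ times the lapse, which is positive. For $a=0$ it is
\[
s=\frac{2k_S}{r}\sqrt{1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3}}\,.
\]
This is the static density of \cite{gregoris}, and for $Q=\Lambda=0$ that of
\cite{rudjord}. The negative region found in \cite{rudjord} for $\Lambda>0$
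is absent.

Eq.~(\ref{eq:s_kn}) also shows what is new in the rotating case. The integral
of $J$ from $r=\varepsilon$ to the horizon is $S(r_h)-S(\varepsilon)$. For
$a=0$ the inner term disappears as $\varepsilon\to0$. For $a\ne0$ it tends to
$4\pi k_Sa^2/\Xi$, a finite contribution from the disc and the ring at $r=0$,
which has to be added to the volume integral.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The de~Sitter horizon}\label{sec:ds}

The de~Sitter horizon has the entropy (\ref{eq:hb}) \cite{gibbons}, but no
Weyl curvature, so $S=0$ as in \cite{rudjord}. We can now see how special
this is. Consider a non-expanding horizon in vacuum, with a cross-section of
spherical topology on which $\Psi_2$ is real-analytic. Either $\Psi_2\neq0$
almost everywhere and (\ref{eq:arealaw}) holds, or $\Psi_2$ vanishes
identically. In the second case (\ref{eq:gauss}) gives $K=\Lambda/3$. By the
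Gauss-Bonnet theorem $\Lambda>0$, and $\Sigma$ is a round sphere of radius
$\sqrt{3/\Lambda}$.

Among these horizons the area law can therefore fail only for the intrinsic
geometry of the de~Sitter horizon. The cosmological horizon of
(\ref{eq:kn}) obeys it for every $M>0$. The jump at $M=0$ is the one found to
be unavoidable in section \ref{sec:magnitude}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weyl entropy and the second law}\label{sec:second}

The current (\ref{eq:current}) differs from that of a fluid in two ways. It
produces no entropy, and by (\ref{eq:j_kn}) it is spacelike in the
ergoregion, where some observers measure a negative density. One might hope
to do better with another combination of curvature quantities. We will now
examine all such combinations at once, in vacuum with a fixed $\Lambda$. Any
entropy current for gravity and matter must pass this test in regions where
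the matter is absent.

\subsection{Local entropy currents}

Let
\[
z_j=\nabla^{(A_1'}_{(A_1}\cdots\nabla^{A_j')}_{A_j}\Psi^{\phantom{'}}_{BCDE)}
\]
be the totally symmetrized derivatives of the Weyl spinor. Here $z_j$ lies in
the space $V_j$ of symmetric spinors with $j+4$ unprimed and $j$ primed
indices, which we regard as a real vector space. The $z_j$ form an exact set
of fields in the sense of Penrose \cite{penrose60,penroserindler,anderson}.
We use this known result in the following form.

(E1) Each covariant derivative of the curvature is a polynomial in the $z_j$
and in $E_{ab}=G_{ab}+\Lambda g_{ab}$ and its derivatives. In vacuum
\begin{equation}
\nabla_az_j=(z_{j+1})_a+B_{j,a}(z_0,\dots,z_{j-1}),
\label{eq:exact}
\end{equation}
where $B_{j,a}$ is a polynomial, $B_{0,a}=0$, and in $(z_{j+1})_a$ one primed
and one unprimed index are read as the vector index $a$.

(E2) The values of the $z_j$ at a point are free. Any choice determines a
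power series solution of the vacuum equations in normal coordinates, whose
coefficients of degree $j+2$ are polynomials in $z_0,\dots,z_j$. Any finite
number of the values is attained by an actual local solution \cite{gasqui}.

Fix a non-empty connected open set $U\subset V_0$. A \emph{local function} of
order at most $n$ is a smooth function on
$U\times V_1\times\dots\times V_n$. Constants are given the order $-1$. A
\emph{local current} is a vector valued local function $J^a$ which is
covariant under Lorentz transformations near the identity.

The set $U$ may be as small as we like. Hence roots, quotients and
eigenvectors of the Weyl tensor are allowed, and nothing is assumed about the
flat limit. The current may use the orientation and the time orientation, and
it need not be polynomial in the derivatives. It must, however, be defined
for all values of these derivatives. The current (\ref{eq:current}) is an
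example.

By (\ref{eq:exact}) the covariant derivative acts on local functions as
\begin{equation}
D_a=\sum_j\big[(z_{j+1})_a+B_{j,a}\big]\cdot\frac{\partial}{\partial z_j}.
\label{eq:total}
\end{equation}
We say that $J^a$ \emph{obeys the second law} if (\ref{eq:second_law}) holds
in every vacuum solution wherever $z_0\in U$. By (E2) this means that the
local function $\sigma=D_aJ^a$ is non-negative.

\subsection{Gravitational waves}\label{sec:waves}

The idea is to test the second law against short gravitational waves. For a
spinor $\alpha\ne0$ define the null vector $\xi_a=\alpha_A\bar\alpha_{A'}$
and the spinors
\[
w_j(\alpha)=\alpha^{\otimes(j+4)}\otimes\bar\alpha^{\otimes j}\in V_j .
\]
Let $\pa{j}$ be the derivative with respect to $z_j$ in the direction
$w_j(\alpha)$. Spinor methods of this kind were used by I.~M.~Anderson and
C.~G.~Torre \cite{anderson} to classify the symmetries of the vacuum
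equations. We combine them with the observation, familiar from continuum
thermodynamics \cite{colemannoll}, that a free variable cannot occur linearly
in a non-negative entropy production.

The $w_j(\alpha)$ span $V_j$. This is because rescaling $\alpha$ gives every
non-zero complex multiple of $w_j(\alpha)$, and a polynomial in $\alpha$ and
$\bar\alpha$ which vanishes for all $\alpha$ is zero. We also have
$(w_{j+1})_a=\xi_aw_j$. The map $z\mapsto\xi^a(z)_a$ from $V_{j+1}$ to $V_j$
thus annihilates $w_{j+1}(\alpha)$. It is onto, since on symmetric spinors
viewed as polynomials it is a product of two directional derivatives.

Let $F$ be a local function whose order is exactly $j\ge0$, and write
$D_\xi=\xi^aD_a$ with $\alpha$ fixed. Then
\begin{equation}
D_\xi F=\xi^a(z_{j+1})_a\cdot\frac{\partial F}{\partial z_j}
+(\text{order}\le j).
\label{eq:ray}
\end{equation}
Wherever $\partial F/\partial z_j\ne0$, this is a non-constant affine
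function of $z_{j+1}$. Two consequences follow at once.

(i) If $D_\xi F$ has order at most $n$, where $n\ge0$, then $F$ has order at
most $n-1$.

(ii) If $D_\xi F\ge0$ everywhere, then $F$ is constant.

From these we obtain the step on which the rest depends.

(iii) Suppose that $\sigma\ge0$ has order at most $n$, and that
\begin{equation}
(\pa{n})^2\sigma=D_\xi F
\label{eq:key}
\end{equation}
for some local function $F$. Then $F$ is constant. If $n\ge1$, also
$\pa{n}\sigma=0$.

To see this, note that $F$ has order at most $n-1$ by (i), which settles the
case $n=0$. For $n\ge1$, eq.~(\ref{eq:ray}) shows that $D_\xi F$ depends on
$z_n$ only through $\xi^a(z_n)_a$. It is therefore constant along each line
$z_n+t\,w_n(\alpha)$. By (\ref{eq:key}), $\sigma$ is a polynomial of degree
at most two in $t$. It is non-negative for all real $t$, so $D_\xi F\ge0$,
and $F$ is constant by (ii). Now $\sigma$ is affine in $t$ and non-negative,
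and hence independent of $t$.

\subsection{The entropy density}\label{sec:density}

The density is non-negative for all observers precisely when $J^a$ lies in
the closed future light cone. \emph{A local current which obeys the second
law, and has non-negative density for all observers, vanishes in vacuum:}
\begin{equation}
J^a=0 .
\label{eq:nogo}
\end{equation}

Let $J^a$ have order at most $N$. By (\ref{eq:total}), $\sigma$ is affine in
$z_{N+1}$. Being non-negative, it is independent of $z_{N+1}$. Thus $\sigma$
has order at most $N$, and $\pa{N+1}\sigma=0$ reads
\begin{equation}
\xi_a\,\pa{N}J^a=0\quad\text{for all }\alpha .
\label{eq:top}
\end{equation}
It follows that $\pa{N}\partial^\beta_NJ^a$ is orthogonal to both
$\xi(\alpha)$ and $\xi(\beta)$, and hence to their difference. Letting
$\beta\to\alpha$ we find that $(\pa{N})^2J^a$ is orthogonal to all tangent
vectors of the light cone at $\xi$. These fill $\xi^\perp$, so
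\[
(\pa{N})^2J^a=f\,\xi^a
\]
for some local function $f$ depending on $\alpha$.

Suppose that $N\ge1$. The $B_{j,a}$ with $j\le N$ do not contain $z_N$, and
so (\ref{eq:total}) gives
\[
(\pa{N})^2\sigma=D_a\big[(\pa{N})^2J^a\big]
+2\,\pa{N-1}\big(\xi_a\pa{N}J^a\big)=D_\xi f .
\]
By (iii), $f$ does not depend on the $z_j$. Covariance then makes $f$
invariant under a boost which sends $\alpha$ to $\lambda\alpha$ with
$\lambda$ real. But by its definition $f$ is multiplied by $\lambda^{4N+6}$.
Hence $f=0$, and $J^a$ is affine along each line $z_N+t\,w_N(\alpha)$. The
future cone contains no complete straight line, so $\pa{N}J^a=0$. Since the
$w_N(\alpha)$ span $V_N$, the order of $J^a$ is at most $N-1$.

Repeating the argument we arrive at $N=0$. By (\ref{eq:top}) the vector
$\partial_0^{\alpha_1}\cdots\partial_0^{\alpha_4}J^a$ is orthogonal to the
four vectors $\xi(\alpha_i)$. It vanishes when these are independent, and by
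continuity always. Thus $J^a$ is a polynomial in the Weyl spinor and its
conjugate. A covariant polynomial is obtained by contracting indices in
pairs, which leaves an even number of unprimed indices, while a vector has
one. This proves (\ref{eq:nogo}).

In \cite{rudjord,gregoris} the density is made positive by an absolute value,
which is not smooth. The conclusion still holds if $J^a$ is only locally
Lipschitz in the $z_j$, with $\sigma\ge0$ wherever $J^a$ is differentiable.
Then $\sigma\ge0$ as a distribution, and all the identities above are linear
and hold for distributions. Each use of a sign concerns a polynomial along a
line, and remains valid after integration against a non-negative test
function translated along that line.

\subsection{The entropy production}

We now give up the positivity of the density. \emph{If a local current obeys
the second law, there are constants $c_0\in\mathbb R$ and
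$c_2,c_3\in\mathbb C$ such that in vacuum}
\begin{equation}
\sigma=c_0+\re\,(c_2I_2+c_3I_3).
\label{eq:production}
\end{equation}

The difficulty is that $J^a$ may have much higher order than $\sigma$. In the
appendix we show that an equation of the form (\ref{eq:key}) nevertheless
holds for every $\alpha$ whenever $\sigma=D_aJ^a$ has order at most $n$. By
(iii) the order of $\sigma$ can then be lowered step by step, until $\sigma$
is a function of $z_0$ alone with $(\pa{0})^2\sigma=0$.

The last expression is a polynomial in $(\alpha,\bar\alpha)$ with parts of
degree $(8,0)$, $(4,4)$ and $(0,8)$, which must vanish separately. The middle
part gives $\partial^2\sigma/\partial z_0\partial\bar z_0=0$. Hence $\sigma$
is locally the real part of a holomorphic function, and is real-analytic on
$U$. Near a generic point $\diff I_2$ and $\diff I_3$ are independent, and
the level sets of $(I_2,I_3)$ coincide with the Lorentz orbits, both having
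three complex dimensions. There $\sigma=\re\Phi(I_2,I_3)$ with $\Phi$
holomorphic.

In a spin frame with $o=\alpha$, adding a multiple of $w_0(\alpha)$ changes
only $\Psi_4$, and both invariants (\ref{eq:invariants}) are affine in
$\Psi_4$. The part of degree $(8,0)$ therefore gives
\[
\sum_{i,j=2}^3\frac{\partial^2\Phi}{\partial I_i\partial I_j}\,p_ip_j=0,
\qquad p_i=\diff I_i\big(w_0(\alpha)\big).
\]
The quartics $p_2(\alpha)$ and $p_3(\alpha)$ are linearly independent, since
the $w_0(\alpha)$ span $V_0$. Their ratio takes infinitely many values, so
all second derivatives of $\Phi$ vanish. This gives (\ref{eq:production})
near the chosen point, and by analyticity on all of $U$.

Two further conclusions can be drawn. First, \emph{if $\Lambda=0$ and the
entropy scales as an area under constant rescalings of the metric, then
$\sigma=0$.} In this case $\sigma$ scales as an inverse area, so it is
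homogeneous of degree one in $z_0$, whereas the terms of
(\ref{eq:production}) have degrees zero, two and three. This covers every
local entropy which contains no length other than the overall factor
$l_P^{-2}$ of (\ref{eq:hb}).

Secondly, suppose that $U$ contains all Weyl tensors of the generic Petrov
type I. Then $(I_2,I_3)$ ranges over a dense subset of $\mathbb C^2$, and
$\sigma\ge0$ requires $c_2=c_3=0$. \emph{The production is then a constant.
It is zero if $\Lambda=0$, and for any $\Lambda$ if $U$ also contains the
tensors of type D.} To find the constant it is enough to look at one
solution. For $\Lambda\ne0$ we take the type D product of two surfaces of
constant curvature $\Lambda$, in which all $z_j$, and hence $J^a$, are
parallel. For $\Lambda=0$ we take Petrov's homogeneous type I solution
\cite{stephani},
\[
\begin{split}
\diff s^2={}&\diff x^2+e^{-2x}\diff y^2
+e^x\cos(\sqrt3x)(\diff z^2-\diff t^2)\\
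&-2e^x\sin(\sqrt3x)\,\diff z\,\diff t .
\end{split}
\]
It is invariant under translations of $y,z,t$, and under translations of $x$
combined with linear maps of $y,z,t$. A local current shares these
symmetries, so its components depend only on $x$, and $J^x$ is constant.
Since $\det g=-1$, we get $\sigma=0$.

\subsection{The Weyl scalar}

One cannot replace (\ref{eq:production}) by $\sigma=0$ in general. A Weyl
tensor of type I determines an oriented and time oriented principal frame, up
to a finite group of rotations. The connection forms $\omega^{ab}$ of this
frame are functions of $z_0$ and $z_1$. The Chern-Simons form \cite{chern}
\[
\epsilon_{abcd}\,\omega^{ab}\wedge
\big(\diff\omega^{cd}+\tfrac23\,\omega^c{}_e\wedge\omega^{ed}\big)
\]
is unchanged by constant rotations, and is thus dual to a local current. Its
exterior derivative is the Gauss-Bonnet form. With a suitable normalization
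the current has, in vacuum,
\[
\sigma=C^{abcd}C_{abcd}+\tfrac83\Lambda^2 .
\]
The Weyl scalar is a multiple of $\re I_2$, so this has the form
(\ref{eq:production}). The second law holds, with strict inequality, if $U$
is chosen among the type I tensors with positive Weyl scalar. Thus the Weyl
scalar can serve as an entropy production, but only for a restricted class of
fields and for an entropy which does not scale as an area. We have not
decided whether the cubic term in (\ref{eq:production}), or a constant term
on its own, can occur.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and conclusions}

The surface integral of Rudjord and Gr\o n has been replaced by
\[
S=k_S\int_\Sigma|\Omega| ,
\]
where $\Omega$ is the area form of the principal plane of the Weyl tensor.
With one value of $k_S$ this equals the Hawking-Bekenstein entropy on every
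non-expanding horizon where $\Psi_2\ne0$ almost everywhere. It contains the
static densities of \cite{rudjord} for Schwarzschild and of \cite{gregoris}
for Reissner-Nordstr\"om-de~Sitter, and it answers the question about
rotation raised in \cite{gregoris}.

The associated current is conserved, and its density is not positive for all
observers. Neither feature is due to our choice of expression. For any local
current, with any number of derivatives, the second law in vacuum implies
\[
\nabla_aJ^a=c_0+\re\,(c_2I_2+c_3I_3),
\]
and for $\Lambda=0$ this vanishes if the entropy scales as an area. If the
density is non-negative for all observers, the current itself vanishes. The
free gravitational field has no local entropy current of the kind a fluid
has.

These results do not contradict Penrose's conjecture about the initial state
of the universe. Nor do they apply to entropies which depend on an
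independently chosen family of observers or on an integration along world
lines, as that of \cite{cet} may, to expressions which are singular for some
values of the curvature derivatives, or to a second law imposed only on
special solutions. They show that a positive gravitational entropy which
grows in empty space needs some such ingredient, or a non-local one such as a
horizon or a coarse graining.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix*

\section{The second derivative of the entropy production}

Let $J^a$ be a local current of any order, and let $\sigma=D_aJ^a$ have order
at most $n$, where $n\ge0$. We will prove that for each $\alpha$ there is a
local function $F$ with
\[
(\pa{n})^2\sigma=D_\xi F .
\]
No sign is assumed for $\sigma$. The removal of gauge terms in the last step
follows the strategy of \cite{anderson}, applied here to a linear operator.

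\subsection{The variational identity}

We use the same functions $J^a(z)$ and $\sigma(z)$ for metrics which do not
solve the field equations. Let $O(E)$ denote a sum of terms each containing
$E_{ab}$ or one of its derivatives as a factor. By (E1),
$\sigma=\nabla_aJ^a+O(E)$. Integration by parts gives
\[
\sigma=\rho^{ab}E_{ab}+\text{divergence},
\]
with a symmetric tensor $\rho^{ab}$ built covariantly from the curvature and
its derivatives. Let $\sqrt{-g}\,\mathcal A^{ab}$ be the Euler-Lagrange
expression of $\sqrt{-g}\,\sigma$, and let $L$ be the linearization of
$E_{ab}$. This operator is formally self-adjoint up to $O(E)$, and a
divergence has no Euler-Lagrange expression. Hence
$\mathcal A=L\rho+O(E)$.

We linearize this identity about a vacuum metric, along a perturbation
$h_{ab}$ with $Lh=0$. The terms $O(E)$ drop out. Writing $[p]$ for terms with
at most $p$ derivatives of $h$, we get
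\begin{equation}
\delta\mathcal A=L(\delta\rho)+[2].
\label{app:identity}
\end{equation}

Let $\delta z_j$ be the variation of the components of $z_j$, with the
orthonormal frame varied by $-\frac12h_a{}^b$. From (\ref{eq:exact}),
\begin{equation}
\nabla_a\delta z_j=(\delta z_{j+1})_a
+(\text{terms in }\delta z_i,\ i<j)+[1].
\label{app:linear}
\end{equation}
For $j\ge2$ we define the \emph{test solution} $h_j$ by applying $\pa{j}$ to
the power series solution in (E2). It satisfies $Lh_j=0$ as a power series,
which is enough since all equations will be evaluated at the origin. There
$h_j$ vanishes together with its derivatives up to order $j+1$, and
\[
\delta z_j=w_j(\alpha),\qquad\delta z_i=0\quad(i\ne j).
\]
In particular all terms $[3]$ vanish on the test solutions.

\subsection{The left hand side}

We call a real symmetric tensor $e_{ab}$ a \emph{polarization} if it is
trace-free and orthogonal to $\xi$ and to a fixed second null vector.

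The function $\sigma$ contains at most $n+2$ derivatives of the metric. Those
of order $n+2$ occur only in
$z_n=Z^{ab,K}\partial_Kg_{ab}+\dots$, where $K$ is a multi-index of length
$n+2$ and $Z$ contains no derivatives. With $\sigma''$ the Hessian of
$\sigma$ with respect to $z_n$, we therefore have
\[
\mathcal A^{ab}=(-1)^n\sigma''\big(Z^{ab,I},
Z^{cd,K}\partial_I\partial_Kg_{cd}\big)+\dots,
\]
where $I$ also has length $n+2$ and the omitted terms have order at most
$2n+3$ in the metric.

On $h_{2n+2}$ only the highest derivatives are varied, and by
(\ref{app:linear}) the variation of the second argument is
$\xi_Iw_n(\alpha)$. Contraction with a polarization turns the first argument
into $Z^{ab,I}\xi_Ie_{ab}$. This is the value of $\delta z_n$ for the plane
wave $e_{ab}(\xi\cdot x)^{n+2}/(n+2)!$ in flat space. Such a wave has a Weyl
spinor proportional to $w_0(\alpha)$, and the two polarizations give all
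complex amplitudes. We can thus choose a polarization $e_0$ for which the
first argument is $w_n(\alpha)$. We conclude that
\begin{equation}
\begin{aligned}
\delta\mathcal A&=0&&\text{on }h_j,\ j>2n+2,\\
e_0\cdot\delta\mathcal A&=(-1)^n(\pa{n})^2\sigma&&\text{on }h_{2n+2}.
\end{aligned}
\label{app:left}
\end{equation}

\subsection{The right hand side}

Consider operators with values in the symmetric tensors, of the form
\[
Xh=\sum_{j=0}^rX_j\,\delta z_j+[1],
\]
where the real-linear maps $X_j$ are covariant local functions. We call $X$
\emph{admissible} if $\delta\mathcal A=L(Xh)$ at the origin for all test
solutions on all backgrounds. By (E1) and (\ref{app:identity}),
$Xh=\delta\rho$ is admissible. We choose an admissible $X$ with the least
possible $r\ge0$, and put
\[
k_{ab}=\big(X_r\,w_r(\alpha)\big)_{ab}.
\]

Up to terms without derivatives, $L=L^{cd}\nabla_{(c}\nabla_{d)}$, and $Lh$
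is the trace reverse of
\begin{equation}
-\tfrac12\Box h_{ab}+\nabla_{(a}\nabla^ch_{b)c}
-\tfrac12\nabla_a\nabla_bh^c{}_c .
\label{app:L}
\end{equation}
Let $L(\xi)=L^{cd}\xi_c\xi_d$. Since $\xi$ is null, $L(\xi)k$ is the trace
reverse of $\xi_{(a}v_{b)}$, where
\[
v_b=\xi^ck_{bc}-\tfrac12\xi_bk^c{}_c .
\]
Thus $L(\xi)k=0$ if and only if $v=0$, and every polarization is orthogonal
to the range of $L(\xi)$.

Applying (\ref{app:linear}) twice, we find that $L(Xh_j)=0$ for $j>r+2$,
while
\begin{align}
L(Xh_{r+2})&=L(\xi)k,\label{app:first}\\
L(Xh_{r+1})&=2L^{cd}\xi_cD_dk+L(\xi)X_{r-1}w_{r-1}.\label{app:second}
\end{align}
The last equation is used only for $r\ge1$. We contract it with a
polarization $e$. By (\ref{app:L}) only two terms survive,
\[
e\cdot L(Xh_{r+1})=-D_\xi(e\cdot k)+e^{ab}D_a(\xi^ck_{bc}).
\]
If $v$ vanishes identically, then $\xi^ck_{bc}$ is a local function times
$\xi_b$, and the last term is zero. In that case
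\begin{equation}
e\cdot L(Xh_{r+1})=-D_\xi(e\cdot k).
\label{app:transport}
\end{equation}

\subsection{Comparison}

There are three cases. If $r\le2n$, then $L(Xh_{2n+2})$ is zero or is given
by (\ref{app:first}), and is orthogonal to $e_0$. By (\ref{app:left}),
$(\pa{n})^2\sigma=0$, and we take $F=0$.

If $r=2n+1$, eqs.~(\ref{app:left}) and (\ref{app:first}) give $v=0$. Then
(\ref{app:left}) and (\ref{app:transport}) give the desired equation with
$F=(-1)^{n+1}e_0\cdot k$.

It remains to exclude $r\ge2n+2$. In this case $\delta\mathcal A$ vanishes on
both $h_{r+2}$ and $h_{r+1}$. Hence $v=0$ and $D_\xi(e\cdot k)=0$ for every
polarization, and $e\cdot k$ is constant by (ii) of section \ref{sec:waves}.
A boost in the plane of $\xi$ and the second null vector leaves $e$ fixed and
multiplies $w_r(\alpha)$ by $\lambda^{2r+4}$. By covariance the constant is
zero.

The equation $v=0$ says that $k(\xi,\cdot)$ vanishes on $\xi^\perp$, and that
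$k$ has no trace on the plane transverse to the two null vectors. We have
just shown that its trace-free part on this plane vanishes too. So $k$
vanishes on $\xi^\perp\times\xi^\perp$, which means that
\[
k_{ab}=\xi_{(a}y_{b)}
\]
for a unique vector $y(\alpha)$. This holds for every $\alpha$.

We claim that $y$ is a polynomial in $\alpha$ and $\bar\alpha$. Let $t$ and
$u$ be two members of an orthonormal frame. The vector
$(\xi\cdot u)t-(\xi\cdot t)u$ lies in $\xi^\perp$, so
\[
k(t,t)(\xi\cdot u)^2=(\xi\cdot t)
\big[2k(t,u)\,\xi\cdot u-k(u,u)\,\xi\cdot t\big].
\]
As a function of the four real components of $\alpha$, $\xi\cdot t$ is a
quadratic form of rank four. It is irreducible and does not divide
$\xi\cdot u$. It therefore divides $k(t,t)=(\xi\cdot t)(y\cdot t)$, which
proves the claim.

In $(\alpha,\bar\alpha)$ the polynomial $k$ has degrees $(r+4,r)$ and
$(r,r+4)$, so $y$ has degrees $(r+3,r-1)$ and $(r-1,r+3)$. Hence
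$y=Yw_{r-1}(\alpha)$ for a unique real-linear map $Y$. This map depends
linearly on $X_r$, so it is a local function, and it is covariant because it
is unique. Now put
\[
(X'h)_{ab}=(Xh)_{ab}-\nabla_{(a}\big(Y\delta z_{r-1}\big)_{b)} .
\]
In vacuum $L$ annihilates every symmetrized gradient, so $X'$ is admissible.
By (\ref{app:linear}) its coefficient of $\delta z_r$ sends $w_r(\alpha)$ to
$k_{ab}-\xi_{(a}y_{b)}=0$. Since the $w_r(\alpha)$ span $V_r$, this
coefficient vanishes. That contradicts the choice of $r$, and the proof is
complete.

\end{document}
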